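\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
\newcommand\q{\mathfrak q}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\Z{\mathbb Z}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\To{\longrightarrow}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\title{Tor-independent modules of Loewy length two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Summary}
Let $(R,\m,k)$ be a commutative Artinian local ring. All modules are finitely generated, and $\ell$ denotes length. The associated graded of a module $M$ has Hilbert series
$$
H_M(t)\ :=\ \sum\nolimits_{i\ge0}\ell\big(\m^iM/\m^{i+1}M\big)\,t^i.
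$$
Call nonzero modules $M,N$ \emph{Tor-independent} if $\Tor_i^R(M,N)=0$ for all $i>0$. When $R$ is standard graded and $M,N$ are graded and generated in degree zero, Tor-independence gives
\begin{equation}\label{mult}
H_M(t)\,H_N(t)\ =\ H_R(t)\,H_{M\otimes N}(t).
\end{equation}
Comparing degrees then bounds the Loewy length of $R$ by those of $M$ and $N$. Huneke, \c Sega and Vraciu \cite{HSV} conjectured that the first nontrivial case of this bound needs no grading.

\begin{conj*}[Huneke--\c Sega--Vraciu]
If $R$ has Tor-independent modules with $\m^2M=0=\m^2N$, then $\m^3=0$.
\end{conj*}

They proved this for standard graded rings. We show that it is false in general, and that the hypothesis puts no bound at all on the size of $R$.

\begin{thm*}
Every Artinian local ring is a quotient of an Artinian local ring $R$ which has Tor-independent cyclic modules $M,N$ with
\begin{equation}\label{pair}
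\m^2M\ =\ 0\ =\ \m^2N\qquad\text{and}\qquad M\otimes N\ =\ k.
\end{equation}
Given a field $k$ and integers $a,b\ge1$, such a triple exists with $\ell(M)=b+1$, $\ell(N)=a+1$ and $\ell(R)=\lambda$ if and only if $\lambda\ge(a+1)(b+1)$. In that case
$$
\ell(\m^3)\ =\ \lambda-(a+1)(b+1).
$$
\end{thm*}

In Section \ref{hilb} we find what is left of \eqref{mult}. For modules killed by $\m^2$ it always holds modulo $t^3$, and at $t=1$ it becomes an inequality. This proves the conjecture for graded modules over any positively graded algebra, standard or not.\medskip

A second inequality suggested by comparing degrees of graded Hilbert series concerns the reduction number $r(R)$ of the maximal ideal. Hanes asked whether $r(R)\le r(S)$ for every flat local map $R\to S$; see \cite[Exercise 1.193]{Va}. Asgharzadeh \cite{As} gives a counterexample in which $R$ is not Cohen--Macaulay and the map extends the residue field $\mathbb F_2$. The inequality also fails in the usual setting for reduction numbers.

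\begin{thm*}
Over any infinite field $k$ there are free extensions $R\subset S$ of rank two, between one-dimensional complete local domains with residue field $k$, such that $r(S)=2$ and $r(R)$ is arbitrarily large.
\end{thm*}

The simplest failure of the conjecture can be checked by hand. For $n\ge3$ take
\begin{equation}\label{small}
R\ =\ k[u,v]\big/(uv,\,u^2-v^n),\qquad M\ =\ R/(v),\qquad N\ =\ R/(u-v).
\end{equation}
The ring has basis $1,u,v,\dots,v^n$, so $\m^n\ne0$. Both modules have length two. The ideals $(u)$ and $(v)$ are each other's annihilators, so $M$ has the resolution $\cdots\to R\xrightarrow{v}R\xrightarrow{u}R\xrightarrow{v}R$. This stays exact on tensoring with $N\cong k[u]/(u^2)$, where $u=v$. Geometrically, $R$ is the intersection of two nodal curves. The modules see only branches which meet transversally, while the other two branches are tangent to high order. Section \ref{constr} does the same with unions of smooth germs of any dimension.\medskip

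\noindent\textbf{Earlier work.} The comparison of syzygies with $\m^2$ in Section \ref{hilb} is in the spirit of \cite{HSV}. Hilbert series identities like \eqref{mult} go back at least to Peskine and Szpiro \cite{PS}. Producing Tor-independent modules over a tensor product of quotients of a regular ring is a known device; see Jorgensen and Moore \cite{JM}. What we add is a choice of quotients whose tangency is invisible to the modules.

\section{Hilbert series}\label{hilb}

\begin{prop}\label{modt3}
Let $M,N$ be nonzero modules killed by $\m^2$, with $\Tor_1^R(M,N)=0=\Tor_2^R(M,N)$. Then
\begin{equation}\label{cong}
H_M(t)\,H_N(t)\ \equiv\ H_R(t)\,H_{M\otimes N}(t)\pmod{t^3},
\end{equation}
and
\begin{equation}\label{ineq}
\ell(R)\ \ge\ \frac{\ell(M)\,\ell(N)}{\ell(M\otimes N)}+\ell(\m^3).
\end{equation}
If $\m$ kills $M\otimes N$ then \eqref{ineq} is an equality.
\end{prop}

\begin{proof}
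Pick minimal free covers $F\to M$ and $G\to N$, of ranks $f$ and $g$. Their kernels satisfy
$$
\m^2F\subset M_1\subset\m F,\qquad \m^2G\subset N_1\subset\m G.
$$
Write their minimal numbers of generators as $\alpha f$ and $\beta g$, with $\alpha,\beta$ rational. Inside $E:=F\otimes G$ consider the submodules
$$
X\ :=\ M_1\otimes G,\qquad Y\ :=\ F\otimes N_1.
$$

The kernel of $M_1\otimes N_1\to X$ is $\Tor_1^R(M_1,N)=\Tor_2^R(M,N)=0$. Its cokernel is $M_1\otimes N$, which injects into $F\otimes N=E/Y$ because $\Tor_1^R(M,N)=0$. So $M_1\otimes N_1$ maps isomorphically onto $X\cap Y$. Since $N_1\subset\m G$, its image lies in $\m X$. Therefore
$$
\m^2E\ \subset\ X\cap Y\ \subset\ \m X\ \subset\ \m^2E,
$$
and similarly for $Y$. That is,
\begin{equation}\label{all}
M_1\otimes N_1\ \cong\ X\cap Y\ =\ \m X\ =\ \m Y\ =\ \m^2E.
\end{equation}

Put $e:=\dim_k\m/\m^2$. Counting generators at the two ends of \eqref{all} gives
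\begin{equation}\label{HR}
H_R(t)\ \equiv\ 1+et+\alpha\beta t^2\pmod{t^3}.
\end{equation}
By \eqref{all} again, $X/\m^2E$ and $Y/\m^2E$ are subspaces of $\m E/\m^2E$ of dimensions $\alpha fg$ and $\beta fg$, meeting in zero. We have $E/X=M^{\oplus g}$, $E/Y=N^{\oplus f}$ and $E/(X+Y)=M\otimes N$, so
\begin{align}
H_M(t)&=\ f\,\big(1+(e-\alpha)t\big),\nonumber\\
H_N(t)&=\ g\,\big(1+(e-\beta)t\big),\label{three}\\
H_{M\otimes N}(t)&=\ fg\,\big(1+(e-\alpha-\beta)t\big).\nonumber
\end{align}
Now \eqref{cong} follows from $(e-\alpha)(e-\beta)=\alpha\beta+e(e-\alpha-\beta)$.

The left side of \eqref{cong} has degree at most two. So $H_RH_{M\otimes N}-H_MH_N$ is the part of $H_RH_{M\otimes N}$ of degree at least three. At $t=1$ this reads
$$
\ell(R)\,\ell(M\otimes N)-\ell(M)\,\ell(N)\ =\ \ell(\m^3)\,\ell(M\otimes N)+\alpha\beta\,\ell\big(\m(M\otimes N)\big),
$$
which gives the remaining claims.
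\end{proof}

So the conjecture holds whenever \eqref{mult} holds at the single value $t=1$. That value does not depend on the filtration, so we may compute it with any other grading we have.

\begin{cor}\label{graded}
Let $R=\bigoplus_{i\ge0}R_i$ be a finite dimensional graded algebra over $R_0=k$, with generators in any positive degrees. If $R$ has Tor-independent graded modules killed by $\m^2$, then $\m^3=0$.
\end{cor}

\begin{proof}
Write $\chi_M:=\sum_j(\dim M_j)z^j$ for the series of the given grading. Let $F_\bullet$ be the minimal graded free resolution of $M$. The least degree of a generator of $F_i$ increases strictly with $i$, so $P:=\sum_i(-1)^i\chi_{F_i\otimes k}$ is defined in $\Z(\!(z)\!)$. Since $F_\bullet$ resolves $M$ and $F_\bullet\otimes N$ resolves $M\otimes N$,
$$
\chi_M\ =\ P\chi_R,\qquad\chi_{M\otimes N}\ =\ P\chi_N.
$$
Thus $\chi_M\chi_N=\chi_R\,\chi_{M\otimes N}$. Both sides are Laurent polynomials, so we may put $z=1$ and apply \eqref{ineq}.
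\end{proof}

\noindent\textbf{Remark.} Both modules must be graded here. In \eqref{small} the weights $\deg u=n$, $\deg v=2$ make $R$ and $M$ graded, but not $N$.

For $n=3$ the ring \eqref{small} has length five, and no counterexample is shorter. Indeed $\m^3\ne0$ forces $\alpha\beta\ge1$ in \eqref{HR}, and then \eqref{three} gives $e\ge\alpha+\beta\ge2$.

\section{Intersecting unions of smooth germs}\label{constr}

Fix $a,b\ge1$ and a regular local ring $(Q,\q,k)$ of dimension $a+b$, with regular system of parameters $x_1,\dots,x_a,y_1,\dots,y_b$. It need not contain a field. Pick further elements $u_1,\dots,u_a,v_1,\dots,v_b\in\q$. For $0\le r\le a$ and $0\le s\le b$ put
$$
\fa_r\ :=\ (x_1,\dots,x_r,u_{r+1},\dots,u_a),\qquad
\fb_s\ :=\ (y_1,\dots,y_s,v_{s+1},\dots,v_b).
$$
In particular $\fa_a=(x)$ and $\fb_b=(y)$. We impose two conditions:
\begin{gather}
u_i\equiv x_i\ \bmod\ (y)+\q^2,\qquad v_j\equiv y_j\ \bmod\ (x)+\q^2,\label{c1}\\
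\fa_r+\fb_s\ \text{ is $\q$-primary for all }r,s.\label{c2}
\end{gather}
Then define
$$
I\ :=\ (x_iu_j\colon 1\le i\le j\le a),\qquad J\ :=\ (y_iv_j\colon 1\le i\le j\le b).
$$
Notice that $I\subset\fa_r$ and $J\subset\fb_s$ for all $r,s$.

\begin{thm}\label{main}
The ring $R:=Q/(I+J)$ is Artinian, of length
\begin{equation}\label{length}
\ell(R)\ =\ \sum_{r=0}^a\sum_{s=0}^b\ell\big(Q/(\fa_r+\fb_s)\big).
\end{equation}
The modules $M:=R/(x)$ and $N:=R/(y)$ are Tor-independent, satisfy \eqref{pair}, and have lengths $b+1$ and $a+1$.
\end{thm}

\begin{proof}
By \eqref{c2} the $a+b$ listed generators of $\fa_r+\fb_s$ form a system of parameters of $Q$, and so a regular sequence. Hence
\begin{equation}\label{pieces}
\Tor_i^Q\big(Q/\fa_r,\,Q/\fb_s\big)\ =\ 0\qquad\text{for }i>0.
\end{equation}

We claim that $Q/I$ has a filtration whose graded pieces are $Q/\fa_0,\dots,Q/\fa_a$. Work first in $\Pi:=\Z[X_1,\dots,X_a,U_1,\dots,U_a]$, and let $I'$, $\fa_r'$ be the monomial ideals defined by the same formulae as $I$, $\fa_r$. The ideals $K_r:=I'+(U_{r+1},\dots,U_a)$ form a chain
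$$
I'\ =\ K_a\ \subset\ \cdots\ \subset\ K_0\ =\ \fa'_0\ \subset\ \Pi.
$$
For $r\ge1$ the quotient $K_{r-1}/K_r$ is generated by $U_r$. Its annihilator $(K_r:U_r)$ is generated by
$$
X_i\ \ (i\le r),\qquad U_j\ \ (j>r),\qquad X_iU_j\ \ (i\le j,\ j\ne r).
$$
Each monomial of the third kind is a multiple of one of the first kind if $j<r$, and of one of the second kind if $j>r$. So $K_{r-1}/K_r\cong\Pi/\fa_r'$. Now map $\Pi\to Q$ by $X_i\mapsto x_i$, $U_i\mapsto u_i$. The generators of $\fa'_r$ map to a regular sequence, so the Koszul complex shows that $\Tor_i^\Pi(\Pi/\fa'_r,Q)=0$ for $i>0$. The filtration therefore survives base change to $Q$, proving the claim.

In the same way $Q/J$ is filtered by the $Q/\fb_s$. Together with \eqref{pieces} this gives
\begin{equation}\label{four}
\Tor_i^Q(A,B)=0\quad\text{for }i>0,\ \ A\in\{Q/I,\,Q/(x)\},\ \ B\in\{Q/J,\,Q/(y)\}.
\end{equation}
It also shows that $R=Q/I\otimes_QQ/J$ is filtered by the modules $Q/(\fa_r+\fb_s)$, each occurring once. This proves \eqref{length}.

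Since $I\subset(x)$, we can resolve $Q/(x)$ by a complex $F_\bullet$ of finite free $Q/I$-modules. For either choice of $B$ in \eqref{four}, the terms of $F_\bullet$ are acyclic for $-\otimes_QB$. So
\begin{equation}\label{acyc}
H_i(F_\bullet\otimes_QB)\ =\ \Tor_i^Q\big(Q/(x),B\big)\ =\ 0\qquad\text{for }i>0.
\end{equation}
Taking $B=Q/J$ shows that $F_\bullet\otimes_QQ/J$ is a free resolution of $M$ over $R$. Because $J\subset(y)$, its tensor product over $R$ with $N$ is $F_\bullet\otimes_QQ/(y)$. So taking $B=Q/(y)$ in \eqref{acyc} shows that $\Tor^R_i(M,N)=0$ for $i>0$. Also $M\otimes N=Q/\q=k$.

Finally let $(\overline Q,\overline\q)$ be the regular local ring $Q/(x)$, of dimension $b$. By \eqref{c1} we have $y_iv_j\equiv y_iy_j$ modulo $\overline\q^{\,3}$, so $J\overline Q=\overline\q^{\,2}$ by Nakayama's lemma. Thus $M=\overline Q/\overline\q^{\,2}$ is killed by $\m^2$ and has length $b+1$. The same argument applies to $N$.
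\end{proof}

Every term in \eqref{length} is at least one, and equals one exactly when the corresponding intersection is transverse. So by Proposition \ref{modt3} the cube of the maximal ideal measures the total tangency:
$$
\ell(\m^3)\ =\ \sum_{r,s}\Big(\ell\big(Q/(\fa_r+\fb_s)\big)-1\Big).
$$

\section{Prescribing the tangency}

The choice $u_i=x_i$, $v_j=y_j$ satisfies (\ref{c1}, \ref{c2}) and has no tangency. To introduce some, fix $n\ge2$ and an index $i\le\min(a,b)$, and take instead
\begin{equation}\label{tang}
u_i\ :=\ x_i-y_i,\qquad v_i\ :=\ y_i-x_i+y_i^n.
\end{equation}
These satisfy \eqref{c1}. Since $1+y_i^{n-1}$ is a unit,
\begin{equation}\label{ideals}
(u_i,y_i)\ =\ (x_i,v_i)\ =\ (x_i,y_i),\qquad(u_i,v_i)\ =\ (x_i-y_i,\,y_i^n).
\end{equation}
All of these ideals have radical $(x_i,y_i)$. So \eqref{c2} continues to hold when we use \eqref{tang} for any set of indices. The next two corollaries together make up the first theorem of the Summary.

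\begin{cor}
Fix a field $k$ and $a,b\ge1$. There is an Artinian local ring of length $\lambda$ and residue field $k$, with Tor-independent cyclic modules of lengths $b+1$ and $a+1$ satisfying \eqref{pair}, if and only if $\lambda\ge(a+1)(b+1)$. For any such ring $\ell(\m^3)=\lambda-(a+1)(b+1)$.
\end{cor}

\begin{proof}
The last statement, and with it the lower bound on $\lambda$, is the case of equality in \eqref{ineq}.

For existence apply Theorem \ref{main} to $Q=k[\![x_1,\dots,x_a,y_1,\dots,y_b]\!]$. The choice $u=x$, $v=y$ gives $\lambda=(a+1)(b+1)$. Now use \eqref{tang} for $i=1$ only. The element $u_1$ is among the listed generators of $\fa_r$ only when $r=0$, and similarly for $v_1$. So by \eqref{ideals} we have $\fa_r+\fb_s=\q$ unless $r=s=0$, while $Q/(\fa_0+\fb_0)=k[y_1]/(y_1^n)$. By \eqref{length},
$$
\ell(R)\ =\ (a+1)(b+1)+n-1,
$$
and $n\ge2$ is arbitrary.
\end{proof}

\begin{cor}
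Every Artinian local ring $B$ is a quotient of an Artinian local ring with Tor-independent cyclic modules satisfying \eqref{pair}.
\end{cor}

\begin{proof}
By Cohen's structure theorem $B$ is a quotient of a complete regular local ring $P$, which we may take to have dimension $d\ge1$. Let $y_1,\dots,y_d$ be a regular system of parameters of $P$, and choose $n\ge2$ so that each $y_i^n$ vanishes in $B$.

Apply Theorem \ref{main} to $Q=P[\![x_1,\dots,x_d]\!]$ with $a=b=d$, using \eqref{tang} for every $i$. By \eqref{ideals} we get surjections
\[
R\ \To\ Q/(\fa_0+\fb_0)\ =\ P/(y_1^n,\dots,y_d^n)\ \To\ B.\qedhere
\]
\end{proof}

In particular, for no $p,q\ge2$ is the Loewy length of $R$ bounded by the existence of Tor-independent modules killed by $\m^p$ and $\m^q$.\medskip

\noindent\textbf{Remark.} One can still ask whether a \emph{Noetherian} local ring with Tor-independent modules killed by $\m^2$ has to be Artinian. Our construction does not decide this. Dropping the term $y_i^n$ from \eqref{tang} makes $R$ positive dimensional, but it also destroys \eqref{pieces}.

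\section{Reduction numbers}

In this section $(R,\m)$ is a one-dimensional Cohen--Macaulay local ring with infinite residue field $k$. The minimal reductions of $\m$ are then the principal ideals $(z)\subset\m$ such that $\m^{j+1}=z\m^j$ for large $j$. For any of them $\ell(\m^j/z\m^j)$ is the multiplicity $e(R)$, so
$$
\ell\big(\m^{j+1}/z\m^j\big)\ =\ e(R)-\ell\big(\m^j/\m^{j+1}\big).
$$
The least $j$ with $\m^{j+1}=z\m^j$ is therefore independent of $z$. This is the reduction number $r(R)$. Equivalently, it is the degree of the polynomial $(1-t)H_R(t)$.

For a finite flat degree-preserving map $R\to S$ of standard graded rings, $H_S$ is the product of $H_R$ and the Hilbert series of the fibre, so this degree cannot drop. Positive results on Hanes' question under Cohen--Macaulay hypotheses on tangent cones are discussed in \cite{As}. Without such hypotheses a double cover is enough to make the degree drop by an arbitrarily large amount.

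\begin{thm}
Fix an odd integer $e\ge3$, and let
$$
R\ :=\ k+k\,w^e+k\,w^{e+1}+w^{2e}k[\![w]\!],\qquad S\ :=\ R[y]\big/(y^2-w^e).
$$
These are one-dimensional complete local domains with residue field $k$, and $S$ is free of rank two over $R$. We have $r(R)=e-1$ and $r(S)=2$.
\end{thm}

\begin{proof}
Since $e$ is odd, $y\mapsto w^{e/2}$ embeds $S=R\oplus Ry$ in $k[\![w^{1/2}]\!]$. This gives the first statement. The maximal ideal of $S$ is $\n=(y)+\m S$.

By induction on $j\ge1$, the ideal $\m^j$ consists of the power series with exponents in
$$
[\,je,\ je+j\,]\ \cup\ [\,(j+1)e,\ \infty).
$$
So the only exponent which can occur in $\m^{j+1}$ but not in $w^e\m^j$ is $(j+1)e+j+1$. It occurs in $w^e\m^j$ exactly when $j+1\ge e$. As $\m\ne(w^e)$, we get $r(R)=e-1$.

Every exponent occurring in $\m^3$ is at least $3e$. So
$$
\m^3\ \subset\ w^e\m\ =\ y^2\m\ \subset\ y\,\n^2,
$$
and therefore $\n^3=y\,\n^2+\m^3S=y\,\n^2$. On the other hand $w^{2e+2}\in\n^2$ is nonzero in $S/(y)=R/(w^e)$, because $w^{e+2}\notin R$. So $\n^2\ne y\,\n$, and $r(S)=2$.
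\end{proof}

\end{document}
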